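\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ex}{\mathcal{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\stp}{P_{\mathrm{sp.trees}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\xc}{xc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}

\begin{document}
\title[A Superlinear Lower Bound on Surfaces]{A Superlinear Lower Bound for the Spanning Tree Polytope of Bounded-genus Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every surface other than the sphere carries $n$-vertex graphs of maximum degree $3$ whose spanning tree polytope has extension complexity $\Omega(n\log\log n)$. Thus the linear bound of Williams~\cite{Williams02} for planar graphs extends to no other surface. This disproves both conjectures of Fiorini, Huynh, Joret and Pashkovich~\cite{FHJP17}.
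\end{abstract}

\maketitle
\sloppy

\section{Introduction}

A system of linear equations and inequalities is an \emph{extended formulation} of a polytope $P$ if its solution set projects onto $P$. The least number of inequalities in such a system is the \emph{extension complexity} $\xc(P)$. We study this quantity for the \emph{spanning tree polytope}
$$
\stp(G)=\conv\{\chi^T\in\{0,1\}^E \mid T \text{ is a spanning tree of } G\}
$$
of a connected graph $G=(V,E)$, where $\chi^T$ denotes the characteristic vector of $T$.

The formulations of Wong~\cite{Wong80} and Martin~\cite{Martin91} show that $\xc(\stp(G))=O(|V|\cdot|E|)$. Using planar duality, Williams~\cite{Williams02} did much better in the plane.

\begin{thm}\label{thm:Williams}
If $G$ is a connected planar graph on $n$ vertices, then $\xc(\stp(G))=O(n)$.
\end{thm}

Cook asked what happens on the torus (see~\cite{FHJP17}). In response, Fiorini, Huynh, Joret and Pashkovich~\cite{FHJP17} obtained the bound $O(n^{3/2})$ on each fixed surface. Aprile, Fiorini, Huynh, Joret and Wood~\cite{AFHJW21} later extended it as follows.

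\begin{thm}\label{thm:Aprile}
If $G$ is a connected $n$-vertex graph from a fixed proper minor-closed class, then $\xc(\stp(G))=O(n^{3/2})$.
\end{thm}

The two conjectures of~\cite{FHJP17} predict that planarity is not needed for a linear bound.

\begin{conj}\label{conj:surface}
On each fixed surface, the connected $n$-vertex graphs $G$ satisfy $\xc(\stp(G))=O(n)$.
\end{conj}

\begin{conj}\label{conj:minor}
In each proper minor-closed class, the connected $n$-vertex graphs $G$ satisfy $\xc(\stp(G))=O(n)$.
\end{conj}

A linear bound does hold for graphs of bounded treewidth~\cite{KKT16}, and for graphs that become planar after deleting a bounded number of vertices~\cite{FHJP17}. Lower bounds have been harder to find. Only recently did Pelleriti and Pokutta~\cite{PP26} prove a superquadratic one for complete graphs. To our knowledge, no superlinear lower bound was known in any proper minor-closed class. Our main result provides one.

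\begin{thm}\label{thm:main}
There is a constant $\gamma>0$ such that, for every sufficiently large $n$, the torus and the projective plane each carry a connected $n$-vertex graph $G$ of maximum degree $3$ with
$$
\xc(\stp(G))\ge \gamma\, n\log\log n\,.
$$
\end{thm}

Every closed surface other than the sphere has a handle or a crosscap, and so carries one of these two families. Together with Theorem~\ref{thm:Williams}, this decides Conjecture~\ref{conj:surface} for each surface.

\begin{cor}
The connected $n$-vertex graphs embeddable in a closed surface $\mathcal S$ satisfy $\xc(\stp(G))=O(n)$ if and only if $\mathcal S$ is the sphere. In particular, Conjectures~\ref{conj:surface} and~\ref{conj:minor} are false.
\end{cor}

Since $K_7$ is not projective-planar, Conjecture~\ref{conj:minor} already fails for subcubic graphs with no $K_7$-minor. The lower bound also holds for the forest polytope, which has $\stp(G)$ as a face, and for the non-empty subgraph polytope, whose extension complexity is within $O(|E|)$ of that of $\stp(G)$ by~\cite{CKWW15}. We do not determine the exact order of growth on any surface other than the sphere.

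Here is the idea of the proof. The slack of a spanning tree $T$ in the inequality of a vertex set $S$ is the number of components of $T[S]$ minus one, and an extended formulation writes these slacks as a sum of nonnegative rank-one terms. Our graphs contain two long bands. In each band, $T$ makes a turn at one of $\Theta(n)$ locations. We define three distributions on pairs $(S,T)$ of slack $1$. In the first, neighbouring pairs of slack $0$ force the whole slack to come from terms attached to the turn in the first band. In the second, the same holds for the second band. A formulation of linear size has only a bounded number of terms per location on average, and we show that so few terms cannot tell the three distributions apart. In the third distribution each band therefore contributes almost $1$, although the slack is only $1$.

Two known ideas enter the argument. Zero entries are used to attach terms to locations as in the fooling set method; see~\cite{FKPT13}. The limit on what few terms can distinguish is a factorization norm bound in the sense of Linial and Shraibman~\cite{LS09}, and its proof is modelled on the classical use of the Hilbert matrix against triangular matrices~\cite{KP70}. A mixture of dyadic scales also appears in the otherwise different argument of~\cite{PP26}.

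\section{The Proofs}

We begin with the tools, then construct the graphs and the distributions, and prove Theorem~\ref{thm:main} at the end. Throughout, $R$ is a sufficiently large integer, implied constants are absolute, and
$$
m=4^R,\qquad L=m^6,\qquad W=m^{10},\qquad H=3W,\qquad N=LW^2.
$$
The coordinates of $\Z^3$ are indexed by the \emph{colours} $0,1,2$, and $e_0,e_1,e_2$ are the unit vectors.

\subsection{Tools}

For a non-empty set $S\subseteq V$ and a spanning tree $T$, let $M(S,T)$ be the number of components of $T[S]$ minus one. This is the slack of $\chi^T$ in the valid inequality $\sum_{e\subseteq S}x_e\le |S|-1$. We need the following consequence of the factorization theorem of Yannakakis~\cite{Yannakakis91}.

\begin{thm}\label{thm:Yannakakis}
Let $G$ be connected and let $r=\xc(\stp(G))+1$. There are nonnegative functions $u_z,v_z$ such that $M(S,T)=\sum_{z=1}^r u_z(S)\,v_z(T)$ for all $S$ and $T$.
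\end{thm}

We also use Hilbert's inequality~\cite[Chapter IX]{HLP52}, which states that the matrix $(1/(i+j+1))_{i,j\ge0}$ has operator norm at most $\pi$ on $\ell_2$.

For $\sigma\in\{0,1,2\}^3$, define a distribution $\mathcal D_\sigma$ on quadruples $(a,s,b,t)$ as follows. Choose integers $p,q$ with $0\le q\le p-3$ and $p\le R$, with probability $1/(Z(p-q))$. The normalizing factor is $Z=\sum_{d=3}^R(R-d+1)/d=\Theta(R\log R)$. Put $s=2^p$ and $t=2^q$, so that $s\ge 8t$. Choose $a\in\{0,\dots,m-1\}^3$ and $\nu\in\{0,\dots,t-1\}^3$ uniformly and independently, and put
\begin{equation}\label{eq:b}
b=a+(s+2t)\sigma+\nu\ \in\{0,\dots,2m-1\}^3.
\end{equation}
Our first lemma says that an inner product between a function of $(a,s)$ and a function of $(b,t)$ can hardly detect $\sigma$.

\begin{lem}\label{lem:fourier}
Let $\varphi(a,s)$ and $\psi(b,t)$ be vectors of norm at most $1$ in a real Hilbert space. The expectations of $\langle\varphi(a,s),\psi(b,t)\rangle$ under any two distributions $\mathcal D_\sigma$ and $\mathcal D_{\sigma'}$ differ by $O(1/\log R)$.
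\end{lem}

\begin{proof}
Extend $\varphi_p=\varphi(\cdot,2^p)$ and $\psi_q=\psi(\cdot,2^q)$ to $\Z^3$ by zero outside $\{0,\dots,m-1\}^3$ and $\{0,\dots,2m-1\}^3$, respectively. Let $\hat\varphi_p(\omega)$ and $\hat\psi_q(\omega)$, for $\omega\in[-\frac12,\frac12]^3$, be their Fourier transforms. By Parseval's identity, the difference is in absolute value at most
$$
\frac1{Zm^3}\int\sum_{p>q}K_{pq}(\omega)\,\|\hat\varphi_p(\omega)\|\,\|\hat\psi_q(\omega)\|\,d\omega\,,
$$
where, with $s=2^p$ and $t=2^q$,
$$
K_{pq}(\omega)=\frac{\bigl|e^{2\pi \mathrm i(s+2t)(\sigma-\sigma')\cdot\omega}-1\bigr|\cdot\bigl|\E_\nu\, e^{2\pi \mathrm i\,\nu\cdot\omega}\bigr|}{p-q}\,.
$$
Fix $\omega\ne0$ and let $\rho$ be the integer with $2^{-\rho}\le\|\omega\|_\infty<2^{1-\rho}$. The first factor in the numerator is $O(\min\{1,2^{p-\rho}\})$. Summing a geometric series shows that the second is at most $\min\{1,1/(2t\|\omega\|_\infty)\}\le\min\{1,2^{\rho-q}\}$. Let $d$ be the distance from $\rho$ to the interval $[q,p]$. Then
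$$
K_{pq}(\omega)=O\Bigl(\frac{2^{-d}}{p-q}\Bigr)=O\Bigl(\frac1{2d+p-q+1}\Bigr)=O\Bigl(\frac1{|p-\rho|+|q-\rho|+1}\Bigr).
$$
The map $p\mapsto|p-\rho|$ is at most two-to-one, so Hilbert's inequality shows that the matrix $(K_{pq}(\omega))$ has operator norm $O(1)$, uniformly in $\omega$. By Cauchy--Schwarz and Parseval, the integral is at most a constant times
$$
\Bigl(\sum_{p,a}\|\varphi_p(a)\|^2\Bigr)^{1/2}\Bigl(\sum_{q,b}\|\psi_q(b)\|^2\Bigr)^{1/2}=O(Rm^3)\,.
$$
The lemma follows because $Z=\Theta(R\log R)$.
\end{proof}

\subsection{The graphs}

For distinct colours $k,l$, a \emph{port of type $kl$} is a list of vertices numbered $-H,\dots,H$. The same list with its numbers negated is regarded as a port of type $lk$. To \emph{link} two ports of the same type is to add an edge between each two equally numbered vertices.

A \emph{cell} is the square grid on $\{-H-1,\dots,H\}^2$. For $|y|\le H$, we call $(y,-H-1)$ vertex number $y$ of its \emph{left side}, and $(-H-1,y)$ vertex number $y$ of its \emph{right side}. A \emph{band} is a sequence of $2L+1$ cells in which each vertex on the right side of a cell is joined to the equally numbered vertex on the left side of the next. It has \emph{stations} $0,\dots,2L+1$, namely its left end, the $2L$ interfaces between cells, and its right end. For $1\le x\le L$, stations $2x-1$ and $2x$ form \emph{box}~$x$. The two ends of a band are ports. We use two bands:
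\begin{center}
$Q_1$ has left port of type $02$ and right port of type $12$;\\
$Q_2$ has left port of type $01$ and right port of type $21$.
\end{center}

View $\Z^3/\Z(1,1,1)$ as the triangular lattice, with $w$ adjacent to $w\pm e_k$. The \emph{spread} of $w$ is $\max_kw_k-\min_kw_k$. A \emph{junction} is the hexagon induced by the vertices of spread at most $H+1$. Its port of type $kl$ consists of the vertices of spread $H+1$ whose unique smallest coordinate is the one other than $k$ and $l$. These vertices are numbered by $w_k-w_l$, and form a path on the boundary of the hexagon.

The graph $G_{\mathrm P}$ consists of $Q_1$, $Q_2$ and one junction $J$. The graph $G_{\mathrm T}$ consists of $Q_1$, $Q_2$ and three junctions $J_0,J_1,J_2$. Their links, with types in brackets, are
\begin{align*}
G_{\mathrm P}&:\quad JQ_1\,[02],\quad JQ_2\,[01],\quad Q_1Q_2\,[12];\\
G_{\mathrm T}&:\quad J_1Q_1\,[02],\quad J_1Q_2\,[12],\quad J_1J_0\,[01],\quad J_2Q_2\,[01],\quad J_2Q_1\,[12],\quad J_2J_0\,[02].
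\end{align*}
In each graph one port, belonging to $J$ or $J_0$, is unused. Both graphs have $\Theta(N)$ vertices and edges.

\begin{lem}\label{lem:embed}
The graph $G_{\mathrm P}$ embeds in the projective plane, and $G_{\mathrm T}$ embeds in the torus.
\end{lem}

\begin{proof}
Draw each band and junction in a disc, with its ports in numerical order along disjoint boundary arcs. Draw each link in a strip joining the two arcs. For $G_{\mathrm P}$ we obtain three discs joined cyclically. This is an annulus or a M\"obius band, and both embed in the projective plane.

Each disc has a boundary orientation along which the numbers decrease on ports of types $01$, $12$ and $20$. For a junction, pass through $(H+1)e_0$, $(H+1)e_1$, $(H+1)e_2$ in this order. For a band, note that along the boundary the numbers increase at one end and decrease at the other, so one of the two orientations works. The chosen orientations disagree across every strip. In $G_{\mathrm T}$, every link has exactly one end in $\{J_1,J_2\}$, so reversing these two discs orients the whole surface. It is connected, has non-empty boundary, and has Euler characteristic $5-6=-1$. Its genus is therefore at most $1$.
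\end{proof}

From now on, $G$ is either $G_{\mathrm P}$ or $G_{\mathrm T}$.

\subsection{Sets and trees}

For a lattice vertex $w$, let $\lambda_k(w)=w_k-\max_{l\ne k}w_l$. When discussing a cell, we write the data of its right station with bars and those of its left station without.

A \emph{set pattern} $\alpha$ consists of a point $a\in\{0,\dots,m-1\}^3$, a positive integer $s\le2^R$, and a pair of integers $-H\le f^-\le f^+\le H$ at each station of each band. At an end station of type $kl$, the pair must be $a_k-a_l+(-s,s)$. The pattern defines a non-empty vertex set $S(\alpha)$, which consists of
\begin{itemize}
\item in each cell, the vertices $(X,Y)$ with $X\le f^+$ and $Y\le\bar f^+$ that satisfy at least one of $X\ge f^-$ and $Y\ge\bar f^-$;
\item in each junction, the vertices $w$ with $\lambda_k(w-a)\le s$ for all colours $k$.
\end{itemize}

A \emph{tree pattern} $\beta$ consists of a point $b\in\{0,\dots,2m-1\}^3$, a positive integer $t\le2^R$, and a triple of integers $-H\le g^-\le g<g^+\le H$ at each station. At an end station of type $kl$, the triple must be $b_k-b_l+(-4t,0,4t)$. We define a spanning tree $T(\beta)$ by specifying a path $P$ and a parent for each vertex outside $P$.

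\smallskip
\emph{Cells.} The \emph{hook} with bend $(X_0,Y_0)$ is the path formed by the vertices $(X_0,Y)$ with $Y\le Y_0$ and $(X,Y_0)$ with $X\le X_0$. It runs from number $X_0$ on the left side to number $Y_0$ on the right side. The \emph{lower hook} of a cell has bend $(g^-,\bar g^-)$, and the \emph{upper hook} has bend $(g^+,\bar g^+)$. The lower hook \emph{owns} the vertices with $X\le g$ and $Y\le\bar g$, and the upper hook owns the rest. In particular, each hook owns its own vertices.

Let $(X,Y)$ be owned by the hook with bend $(X_0,Y_0)$ without lying on it. If $Y>Y_0$ and $X\le X_0$, its parent is $(X,Y-1)$. Otherwise its parent is obtained by moving $X$ one unit towards $X_0$. These steps preserve the owner and lead to the hook. The lower hooks of $Q_k$ join up into a path $D_k$, its \emph{lower lane}. The upper hooks form its \emph{upper lane} $U_k$.

\smallskip
\emph{Junctions.} A vertex $w$ is \emph{owned} by the least colour $k$ with $\lambda_k(w-b)\ge0$, and $\lambda_k(w-b)$ is then its \emph{level}. The \emph{lane of colour $k$} consists of the vertices with owner $k$ and level $4t$. These are the vertices of the junction on the two rays from $b+4te_k$ in the directions $-e_l$, $l\ne k$. They form a path, which ends at number $b_k-b_l+4t$ on each port of type $kl$.

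Let $w$ have owner $k$ and level different from $4t$. Its parent is defined as follows.
\begin{enumerate}
\item If the level exceeds $4t$, the parent is $w-e_k$. This vertex lies in the junction: the spread can increase only if $w_k$ is a smallest coordinate of $w$, and then $w$ has spread at most $2m$.
\item If the level is below $4t$ and $w$ has spread at most $H$, the parent is $w+e_k$.
\item If the level is below $4t$ and $w$ has spread $H+1$, choose $l\ne k$ such that the level equals $(w-b)_k-(w-b)_l$. Then $|w_k-w_l|<3m$, and the third coordinate is at most $w_k+2m$. Hence $w$ lies on the port of type $kl$. Its parent is the vertex of this port with the next higher number.
\end{enumerate}
Each step preserves the owner and brings the level one unit closer to $4t$.

\smallskip
The condition at the end stations ensures that lanes end at matched vertices of linked ports. Write $J^k$ for the lane of colour $k$ in a junction $J$. Following the links, we find that all the lanes join up into a single path $P$:
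\begin{equation}\label{eq:path}
\begin{aligned}
G_{\mathrm P}&:\quad (J^1,D_2),\ \ U_1,\ \ (J^0),\ \ U_2,\ \ (D_1,J^2);\\
G_{\mathrm T}&:\quad (J_0^1,J_1^1,D_2,J_2^1),\ \ U_1,\ \ (J_1^0,J_0^0,J_2^0),\ \ U_2,\ \ (J_1^2,D_1,J_2^2,J_0^2).
\end{aligned}
\end{equation}
Call the three bracketed subpaths $P_1,P_0,P_2$, in this order. In both graphs, $U_k$ has its left end next to $P_0$ and its right end next to $P_k$. The path $P$ and the parent edges form the spanning tree $T(\beta)$. We abbreviate $M(S(\alpha),T(\beta))$ to $M(\alpha,\beta)$, and similarly write $u_z(\alpha)$ and $v_z(\beta)$.

If $S=S(\alpha)$ is closed under taking parents, then $T(\beta)[S]$ has as many components as $P[S]$. The next two lemmas give conditions for this to happen. At a station, say that
\begin{center}
the lower lane is \emph{in} if $f^-\le g^-\le f^+$, and \emph{out} if $g<f^-$;\\
the upper lane is \emph{in} if $f^-\le g^+\le f^+$, and \emph{out} if $f^+\le g$.
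\end{center}
For general patterns, a lane may be neither in nor out.

\begin{lem}\label{lem:cell}
Suppose that at the two stations of a cell the lower lane has states $(\mathrm{in},\mathrm{in})$ or $(\mathrm{out},\mathrm{out})$, and that the upper lane is in or out at each. If the upper states are $(\mathrm{out},\mathrm{in})$, suppose also that $\bar g^+=\bar g+1$. Then $S$ is closed under taking parents in the cell. Moreover, $S$ contains all of a hook, none of it, a non-empty proper initial segment, or a non-empty proper final segment, according as its states are $(\mathrm{in},\mathrm{in})$, $(\mathrm{out},\mathrm{out})$, $(\mathrm{in},\mathrm{out})$ or $(\mathrm{out},\mathrm{in})$.
\end{lem}

\begin{proof}
Moving $X$ towards a value in $[f^-,f^+]$ never leaves $S$, and neither does moving $Y$ towards a value in $[\bar f^-,\bar f^+]$. This handles a hook with states $(\mathrm{in},\mathrm{in})$, which lies in $S$ by definition. A hook with states $(\mathrm{out},\mathrm{out})$ owns no vertex of $S$.

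If the upper states are $(\mathrm{in},\mathrm{out})$, every vertex of $S$ has $Y\le\bar f^+<\bar g^+$. Those owned by the upper hook therefore move only $X$, towards $g^+\in[f^-,f^+]$. The hook meets $S$ in the vertices $(g^+,Y)$ with $Y\le\bar f^+$.

If the upper states are $(\mathrm{out},\mathrm{in})$, every vertex of $S$ has $X\le f^+\le g$. Those owned by the upper hook thus have $Y\ge\bar g+1=\bar g^+$. They move only $Y$, towards $\bar g^+\in[\bar f^-,\bar f^+]$. The hook meets $S$ in the vertices $(X,\bar g^+)$ with $X\le f^+$.
\end{proof}

\begin{lem}\label{lem:junction}
Suppose that $(a,s,b,t)$ is in the support of $\mathcal D_{e_o}$ for a colour $o$. In every junction, $S$ is closed under taking parents, misses the lane of colour $o$, and contains the other two lanes.
\end{lem}

\begin{proof}
If $w$ has owner $o$, then \eqref{eq:b} gives $\lambda_o(w-a)\ge\lambda_o(w-b)+\lambda_o(b-a)>s$. So $w\notin S$.

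Let $k\ne o$, and let $\tilde S$ be the subset of the whole lattice defined by the same three inequalities as $S$. For $l\ne k$ we have $-s-3t<(b-a)_k-(b-a)_l<t$. Hence every lattice point $w$ with $\lambda_k(w-b)=4t$ satisfies
$$
\lambda_k(w-a)<5t\le s\qquad\text{and}\qquad \lambda_l(w-a)\le(w-a)_l-(w-a)_k<s-t\quad(l\ne k),
$$
and so lies in $\tilde S$. In particular, $S$ contains the lane of colour $k$.

Along a lattice line in direction $e_k$, the function $\lambda_k$ increases and the other two are non-increasing. Thus $\tilde S$ meets the line in an interval, and this interval contains the point with $\lambda_k(w-b)=4t$. Steps of kinds (1) and (2) move towards that point, so they do not leave $S$. Finally, among the vertices of the port of type $kl$ with numbers $y\in[-3m,3m]$, those in $S$ form the interval $|y-(a_k-a_l)|\le s$. This interval contains the end of the lane, so steps of kind (3) do not leave $S$ either.
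\end{proof}

\subsection{The experiments}

A \emph{corner} is a pair $c=(c',c'')\in\{0,\dots,W-1\}^2$. A \emph{location} in a band is a pair $\ell=(x,c)$ consisting of a box and a corner. Each band has $N$ locations, which we order lexicographically by $(x,-c',c'')$.

Let $\varepsilon=m^{-5}$. For $\sigma\in\{0,1,2\}^3$ and signs $\eta_1,\eta_2\in\{+,-\}$, the experiment $\Ex(\sigma,\eta_1,\eta_2)$ produces patterns $\alpha$ and $\beta$ in four steps.

\smallskip
\emph{Step 1.} Draw $(a,s,b,t)$ from $\mathcal D_\sigma$. This fixes the data at the end stations.

\smallskip
\emph{Step 2.} For each box $x$ of each band, independently draw a uniform height $h_x\in\{0,\dots,W/2-1\}$, a uniform corner $c_x$, and a \emph{threshold} $\theta_x$. The threshold takes each integer value in $[-2m,2m]$ with probability $\varepsilon$. The remaining probability is split equally between $-\infty$ and $+\infty$, so each gets at least $1/3$. In each band $Q_k$, independently draw a uniform location $\ell_k$, call its box \emph{marked}, and reset the threshold of this box to $+\infty$.

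\smallskip
\emph{Step 3.} The boxes of a band up to and including the marked one are given the type of its left port, and the others the type of its right port. For a box $x$ of type $kl$, put
$$
\xi_x=(b-a)_k-(b-a)_l\,,\qquad
\pi_x(y)=\begin{cases}h_x+y-2W&\text{if }y\le\theta_x,\\ h_x+y+2W&\text{if }y>\theta_x.\end{cases}
$$
At both stations of the box, set
$$
(f^-,f^+)=\bigl(\pi_x(-s),\pi_x(s)\bigr),\qquad (g^-,g,g^+)=\bigl(\pi_x(\xi_x-4t),\pi_x(\xi_x),\pi_x(\xi_x+4t)\bigr).
$$
All five arguments lie in $[-m,m]$. On $[-3m,3m]$ the map $\pi_x$ is strictly increasing, and its two branches take values in $(-3W,-W)$ and $(W,3W)$.

\smallskip
\emph{Step 4.} Given a corner $(c',c'')$, the following \emph{moves} overwrite some of the data of a box $x$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
 & first station & second station\\\hline
$+$ move & $f^+=c'$ & $f^+=c''$\\
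$-$ move & $f^-=c'+1$,\ \ $f^+=h_x+s+2W$ & $f^-=c''$,\ \ $f^+=h_x+s+2W$\\
tree move & $g=c'$,\ \ $g^+=c'+1$ & $g=c''-1$,\ \ $g^+=c''$
\end{tabular}
\end{center}
In each box with $\theta_x=s$ make the $+$ move, and in each box with $\theta_x=-s$ make the $-$ move, using the corner $c_x$. In the marked box of $Q_k$ make both the $\eta_k$ move and the tree move, using the corner of $\ell_k$.

\smallskip
The moves in unmarked boxes serve to hide the marked box from the set pattern. Let $\alpha_k$ and $\beta_k$ be the patterns obtained by omitting the moves in the marked box of $Q_k$. The \emph{outcome} of the experiment consists of $\alpha$, $\beta$ and the triples $(\alpha_k,\beta_k,\ell_k)$ for $k=1,2$.

A location $\ell=(x,c)$ of $Q_k$ is \emph{admissible} for $\alpha_k$ if this pattern has $f^+<-W$ at both stations of $x$. We then write $\alpha_k[\ell]$ for the result of the $+$ move in $x$ with corner $c$. Likewise, $\ell$ is \emph{admissible} for $\beta_k$ if $g^+<-W$ at both stations of $x$, and $\beta_k[\ell]$ is the result of the tree move. Thus $\beta=\beta_k[\ell_k]$, and $\alpha=\alpha_k[\ell_k]$ if $\eta_k=+$.

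The three distributions mentioned in the introduction are
$$
\Ex_1=\Ex(e_1,+,-),\qquad \Ex_2=\Ex(e_2,-,+),\qquad \Ex_0=\Ex(e_0,+,+).
$$
We state the results below for $Q_1$. Their proofs apply equally to $Q_2$ after exchanging the indices $1$ and $2$.

\begin{lem}\label{lem:slack}
In $\Ex_0$ and in $\Ex_1$ we always have $M(\alpha,\beta)=1$. In $\Ex_1$ we also have
\begin{align*}
M(\alpha_1[\ell],\beta)&=0\quad\text{for every $\ell<\ell_1$ admissible for $\alpha_1$,}\\
M(\alpha,\beta_1[\ell])&=0\quad\text{for every $\ell>\ell_1$ admissible for $\beta_1$.}
\end{align*}
\end{lem}

\begin{proof}
Consider an end station or an unmarked box of type $kl$. By \eqref{eq:b}, the number $\xi=(b-a)_k-(b-a)_l$ differs from $(s+2t)(\sigma_k-\sigma_l)$ by less than $t$. As $s\ge8t$, we obtain the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c}
$\sigma_k-\sigma_l$ & order & lower lane & upper lane\\\hline
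$1$ & $-s<\xi-4t<s<\xi<\xi+4t$ & in & out\\
$0$ & $-s<\xi-4t<\xi<\xi+4t<s$ & in & in\\
$-1$ & $\xi-4t<\xi<-s<\xi+4t<s$ & out & in
\end{tabular}
\end{center}
Indeed, $\pi_x$ preserves the order of the five numbers. So does a move made because $\theta_x=\pm s$, since it places the image of $\theta_x$ in $[0,W]$, between the two branches of $\pi_x$.

Next consider a marked box. With the $+$ move and $\sigma_k-\sigma_l\in\{0,1\}$, the lower lane is in at both stations. The upper states are $(\mathrm{out},\mathrm{in})$, and $g^+=g+1$ at the second station. With the $-$ move we have $f^-=g^+$ at both stations, so the lower lane is out and the upper lane is in.

All cells therefore satisfy the hypotheses of Lemma~\ref{lem:cell}. Together with Lemma~\ref{lem:junction}, this shows that it suffices to count the components of $P[S]$, using \eqref{eq:path}. We list states from left to right, with the marked box in brackets.

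In $\Ex_0$, the set $S$ contains $P_1$ and $P_2$ and misses $P_0$. The states of both upper lanes are
$$
\mathrm{out},\dots,\mathrm{out},\ [\mathrm{out},\mathrm{in}],\ \mathrm{in},\dots,\mathrm{in}.
$$
So there are two components. In $\Ex_1$, the set $S$ contains $P_0$, $U_2$ and $P_2$ and misses $P_1$. The states of $U_1$ are
$$
\mathrm{in},\dots,\mathrm{in},\ [\mathrm{out},\mathrm{in}],\ \mathrm{out},\dots,\mathrm{out}.
$$
Again there are two components.

The remaining pairs of patterns differ from $(\alpha,\beta)$ only in boxes of $Q_1$. It suffices to check that $D_1$ is still in everywhere and that the states of $U_1$ become $\mathrm{in},\dots,\mathrm{in},\mathrm{out},\dots,\mathrm{out}$. Then Lemma~\ref{lem:cell} applies again and $P[S]$ is connected. Let $i$ be the marked box of $Q_1$, and let $x$ be the box of $\ell$.

Suppose first that $x=i$. For either pair, the $+$ move uses a corner $c$ and the tree move a corner $d$ with $(i,c)<(i,d)$. Hence $c'>d'$ or $c''<d''$. The lower lane remains in. At the first station the upper lane is in if $c'>d'$, and out otherwise. At the second it is out if $c''<d''$, and in otherwise. So its states are not $(\mathrm{out},\mathrm{in})$, as required.

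For $(\alpha_1[\ell],\beta)$ with $x<i$, the move raises $f^+$ in box $x$, where both lanes remain in. In box $i$ we now have $f^\pm=\pi_i(\pm s)$. The lower lane is in there by the second row of the table, and the upper lane is out because $f^+<-W<g$.

For $(\alpha,\beta_1[\ell])$ with $x>i$, the move raises $g$ in box $x$ and keeps $g^-$. So the lower lane remains in there, and the upper lane remains out. In box $i$ we now have $g^\pm=\pi_i(\xi_i\pm4t)$. Both values lie between $f^-=\pi_i(-s)$ and $f^+\ge0$, so both lanes are in.
\end{proof}

Let $\delta_x\in[-m,m]$ be integers, one per box, determined by $(a,s,b,t)$ and the marked boxes. In the experiment \emph{shifted by $\delta$}, Steps 3 and 4 use $(h_x+\delta_x,\theta_x-\delta_x)$ in place of $(h_x,\theta_x)$. This amounts to adding $\delta_x$ to the five numbers $\pm s$, $\xi_x$, $\xi_x\pm4t$ wherever they occur in box $x$.

\begin{lem}\label{lem:shift}
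Shifting changes the distribution of the outcome by $O(1/m)$ in total variation distance.
\end{lem}

\begin{proof}
Condition on Step 1 and on $\ell_1,\ell_2$. The $2L$ heights contribute at most $2L\cdot 2m/W$. The outcome is unchanged if thresholds below $-m$ are replaced by $-\infty$ and thresholds above $m$ by $+\infty$. After this replacement, shifting an unmarked threshold changes only the probabilities of $\pm\infty$. These are at least $1/3$ and change by at most $m\varepsilon$. So the $\chi^2$-divergence, and hence the relative entropy, is at most $6m^2\varepsilon^2$ per box. The thresholds are independent, so their total relative entropy is at most $12Lm^2\varepsilon^2=12/m^2$. Pinsker's inequality completes the proof.
\end{proof}

\subsection{Attaching terms to locations}

Fix a factorization of $M$ with $r$ terms as in Theorem~\ref{thm:Yannakakis}, and put $F=r/N$. Our goal is to show that $F=\Omega(\log R)$. In an experiment with $\eta_k=+$, define
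\begin{align*}
A_k&=\{z\mid u_z(\alpha_k[\ell_k])>0,\ \text{and } u_z(\alpha_k[\ell])=0\text{ for all admissible }\ell<\ell_k\},\\
B_k&=\{z\mid v_z(\beta_k[\ell_k])>0,\ \text{and } v_z(\beta_k[\ell])=0\text{ for all admissible }\ell>\ell_k\}.
\end{align*}
The set $A_k$ is a function of $(\alpha_k,\ell_k)$, and for fixed $\alpha_k$ different values of $\ell_k$ give disjoint sets. The same holds for $B_k$ and $(\beta_k,\ell_k)$.

Resetting a threshold to $+\infty$ is the same as conditioning on an event of probability at least $1/3$. Therefore, if $\Phi(\ell_1)$ is a nonnegative function of $\ell_1$ and of the other choices in Steps 1 and 2, taken after the reset, then
\begin{equation}\label{eq:unmark}
\E\,\Phi(\ell_1)\le\frac3N\,\E^\circ\sum_{\ell}\Phi(\ell)\,.
\end{equation}
Here $\E^\circ$ denotes expectation when no threshold of $Q_1$ is reset, and the sum is over the locations $(x,c)$ of $Q_1$ with $\theta_x=+\infty$.

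\begin{lem}\label{lem:size}
In $\Ex_1$, with probability at least $0.94-O(1/m)$, both $A_1$ and $B_1$ have at most $100F$ elements.
\end{lem}

\begin{proof}
Given the thresholds and the other choices, $\alpha_1$ does not depend on $\ell_1$. By disjointness and \eqref{eq:unmark}, we have $\E|A_1|\le3r/N=3F$. So $|A_1|>100F$ with probability at most $0.03$. The pattern $\beta_1$ does depend on $\ell_1$, but only through the numbers $\xi_x$. This dependence disappears in the experiment shifted by $\delta_x=-\xi_x$. There the same bound holds for $B_1$, and Lemma~\ref{lem:shift} transfers it to $\Ex_1$.
\end{proof}

Let $A_k'=A_k$ if $|A_k|\le100F$, and $A_k'=\emptyset$ otherwise. Define $B_k'$ in the same way. Write $\mu_z=u_z(\alpha)v_z(\beta)$, and put
$$
\tau_k=\sum_{z\in A_k'\cap B_k'}\min\{\mu_z,1/\mu_z\}\,.
$$
When $M(\alpha,\beta)=1$, the numbers $\mu_z$ sum to $1$, and $\tau_k$ is simply the part of the slack that comes from $A_k'\cap B_k'$.

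The minimum in this definition allows us to write $\tau_1$ as an inner product of short vectors. For $y\in\R$, let $\zeta(y)\in L^2(\R)$ be the function equal to $\sqrt2\,e^{y-x}$ for $x\ge y$ and to $0$ for $x<y$. Then $\langle\zeta(y),\zeta(y')\rangle=e^{-|y-y'|}$. Let $\varphi\in L^2(\R)^r$ have $z$-th component $\zeta(\ln u_z(\alpha))$ for $z\in A_1'$, and let $\psi$ have $z$-th component $\zeta(-\ln v_z(\beta))$ for $z\in B_1'$. All other components are zero. Then
\begin{equation}\label{eq:inner}
\tau_1=\langle\varphi,\psi\rangle,\qquad \|\varphi\|^2\le100F,\qquad\|\psi\|^2\le100F.
\end{equation}
The vector $\varphi$ is a function of $(\alpha_1,\ell_1)$, and $\psi$ is a function of $(\beta_1,\ell_1)$. These functions are the same in all experiments with $\eta_1=+$. Let $\bar\tau(\sigma,\eta)$ denote the expectation of $\tau_1$ in $\Ex(\sigma,+,\eta)$. We show that it depends little on either argument.

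\begin{lem}\label{lem:sigma}
For all $\sigma,\sigma'$ and $\eta$, we have $|\bar\tau(\sigma,\eta)-\bar\tau(\sigma',\eta)|=O(F/\log R)$.
\end{lem}

\begin{proof}
Shift both experiments by $\delta_x=a_k-a_l$, where $kl$ is the type of box $x$. By Lemma~\ref{lem:shift} and \eqref{eq:inner}, this changes the expectations by $O(F/m)$. The five numbers used in box $x$ become $a_k-a_l\pm s$ and $b_k-b_l+(-4t,0,4t)$.

Condition on Step 2, which is independent of Step 1 and does not involve $\sigma$. Now $\varphi$ is a function of $(a,s)$ and $\psi$ is a function of $(b,t)$, and neither function depends on $\sigma$. Apply Lemma~\ref{lem:fourier} to $\varphi/\sqrt{100F}$ and $\psi/\sqrt{100F}$.
\end{proof}

For the next two lemmas, write $\ell_2=(j,c)$. Let $(\tilde\theta,\tilde c)$ be the list of thresholds and corners of the boxes of $Q_2$, with the entry of box $j$ replaced by $(\eta_2s,c)$. The corners $\tilde c_x$ are uniform and independent, also of $j$ and $\tilde\theta$. By Step 4, the set pattern on $Q_2$ is determined by $a$, $s$, the heights and $(\tilde\theta,\tilde c)$, \emph{without reference to $j$}. We will use the elementary bound $\E[1/(1+X)]\le1/(L\varepsilon')$ for a binomial variable $X$ with parameters $L-1$ and $\varepsilon'$. Note that $L\varepsilon=m$.

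\begin{lem}\label{lem:sign}
We have $|\bar\tau(2e_1,+)-\bar\tau(2e_1,-)|=O(F/\sqrt m)$.
\end{lem}

\begin{proof}
Run $\Ex(2e_1,+,\eta_2)$ with $\eta_2$ chosen by a fair coin. Let $I$ be the set of boxes of $Q_2$ with $\tilde\theta_x=\pm s$, and let $\kappa_x=\tilde\theta_x/s$ for $x\in I$. Given Step 1, a pair $(j,\tilde\theta)$ with $j\in I$ has probability $(2L\varepsilon)^{-1}$ times the probability of $\tilde\theta$ under independent thresholds. Condition on Step 1, all choices in $Q_1$, the heights, $\tilde c$, the set $I$, and the values of $\tilde\theta$ outside $I$. Then $j\in I$ and $\kappa\in\{-1,1\}^I$ are uniform and independent, and $\eta_2$ is the sign of $\kappa_j$.

The vector $\varphi$ now depends only on $\kappa$. Every box of $Q_2$ has type $01$ or $21$, so $\sigma=2e_1$ gives $\xi_x+4t<-2s+t<-s$. Thus the triples of a box are the same for the thresholds $s$ and $-s$, and $\psi$ depends only on $j$. By Cauchy--Schwarz and Bessel's inequality,
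$$
\bigl|\E[\kappa_j\tau_1]\bigr|=\frac1{|I|}\Bigl|\sum_{x\in I}\bigl\langle\E[\kappa_x\varphi(\kappa)],\psi(x)\bigr\rangle\Bigr|
\le\frac{\sqrt{100F}\,\sqrt{100F|I|}}{|I|}=\frac{100F}{\sqrt{|I|}}\,.
$$
The difference in the lemma is twice the unconditional expectation of $\kappa_j\tau_1$. Since $|I|-1$ is binomial with parameters $L-1$ and $2\varepsilon$, we have $\E|I|^{-1/2}\le m^{-1/2}$.
\end{proof}

It remains to show that the two bands rarely use a common term.

\begin{lem}\label{lem:distinct}
In $\Ex_0$, the probability that $A_1\cap B_2\ne\emptyset$ is at most $6F/m$.
\end{lem}

\begin{proof}
Fix a term $z$. By \eqref{eq:unmark}, we have $\Pr[z\in A_1\cap B_2]\le(3/N)\,\E^\circ X$, where $X$ counts the locations $\ell$ in that sum for which the choice $\ell_1=\ell$ gives $z\in A_1\cap B_2$. Condition on Step 1, the thresholds and corners of the boxes of $Q_1$, all heights, and $\tilde\theta$. What remains random is $\tilde c$ and, independently, the box $j$. As in the previous proof, $j$ is uniform in $I=\{x\mid\tilde\theta_x=s\}$.

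The pattern $\alpha_1$ depends only on $\tilde c$. So for each $\tilde c$ there is at most one $\ell$ with $z\in A_1$, and it does not depend on $j$. The pattern $\beta_2$ depends only on $(\ell,j)$. So for each $(\ell,j)$ we can fix a corner $d(\ell,j)$ such that $z\in B_2$ implies $\tilde c_j=d(\ell,j)$.

The probability that some $\ell$ satisfies $\tilde c_x=d(\ell,x)$ for two different $x\in I$ is at most $NL^2/W^4=m^{-2}$. For every other $\tilde c$, at most one $j\in I$ gives $X\ne0$. Since always $X\le1$, and $|I|-1$ is binomial with parameters $L-1$ and $\varepsilon$, we get
$$
\E^\circ X\le m^{-2}+\E\,|I|^{-1}\le2/m\,.
$$
Summing over the $r=FN$ terms proves the lemma.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider $\Ex_1$, and let $z$ be a term with $\mu_z>0$. Since $v_z(\beta)>0$, the first family of zeros in Lemma~\ref{lem:slack} gives $z\in A_1$. Since $u_z(\alpha)>0$, the second gives $z\in B_1$. As $M(\alpha,\beta)=1$, it follows that $\tau_1=1$ whenever both sets have at most $100F$ elements. Also $\tau_1\ge0$ always, so Lemma~\ref{lem:size} yields
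$$
\bar\tau(e_1,-)\ge0.94-O(1/m)\ge0.9\,.
$$
Now change the arguments of $\bar\tau$ along the sequence
$$
(e_1,-),\qquad(2e_1,-),\qquad(2e_1,+),\qquad(e_0,+).
$$
By Lemmas~\ref{lem:sigma} and~\ref{lem:sign}, we obtain $\E\,\tau_1\ge0.9-O(F/\log R)$ in $\Ex_0$. Starting from $\Ex_2$ gives the same bound for $\E\,\tau_2$ in $\Ex_0$.

In $\Ex_0$ the numbers $\mu_z$ sum to $1$, by Lemma~\ref{lem:slack}. Hence $\tau_1+\tau_2\le2$ always, and $\tau_1+\tau_2\le1$ when $A_1\cap B_2=\emptyset$. By Lemma~\ref{lem:distinct},
$$
1.8-O(F/\log R)\le\E[\tau_1+\tau_2]\le1+6F/m\,.
$$
Therefore $F=\Omega(\log R)$, that is, $\xc(\stp(G))=\Omega(N\log R)$. This holds for both $G_{\mathrm P}$ and $G_{\mathrm T}$, which embed in the required surfaces by Lemma~\ref{lem:embed}.

Finally, split the vertices of degree greater than $3$ within the embedding. This gives a graph of maximum degree $3$ on $\Theta(N)=\Theta(4^{26R})$ vertices. Given $n$, take the largest $R$ for which this graph has at most $n$ vertices, and subdivide edges to obtain a graph $G'$ with exactly $n$ vertices. Then $N=\Theta(n)$ and $R=\Theta(\log n)$. The graph $G$ arises from $G'$ by contracting a forest, so $\stp(G)$ is isomorphic to the face of $\stp(G')$ on which the edges of this forest have value $1$. Passing to a face does not increase extension complexity, and hence $\xc(\stp(G'))=\Omega(n\log\log n)$.
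\end{proof}

\end{document}
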